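\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\ol{\overline}

\begin{document}

\title{Moments of inertia and the three term relation\\
for exponential orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gustafsson and Putinar proved that a shade function is the characteristic
function of an ellipse if its exponential orthogonal polynomials are complete
and the first row of their Hessenberg matrix vanishes beyond the first two
entries. We give a short proof, based on moments of order at most two. The
hypothesis forces the shade function to have the same mass and the same moment
of inertia as a certain ellipse, and a comparison of signs identifies the two.
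The method also bounds the $L^1$ distance to an ellipse in terms of the tail of
the first row.
\end{abstract}

\noindent {\it Keywords: Complex orthogonal polynomials, exponential transform,
three term relation, hyponormal operator, $L$-problem of moments}

\noindent {\it MSC Classification: 33C47, 44A60, 47B20}

\section{Introduction}

Orthogonal polynomials on the real line always obey a three term relation. In
the complex plane such a relation is exceptional, and in several classical
settings it singles out the ellipse \cite{D,PS}. The same happens for the
exponential orthogonal polynomials of \cite{GP}. These are attached to a
``shade function'' $0\le g\le 1$ in the plane by way of a hyponormal operator
$T$ with rank-one self-commutator $\xi\otimes\xi$. The main theorem of
Gustafsson and Putinar in \cite{GP-finite} asserts that, for a complete system,
the first row of the Hessenberg matrix already decides the matter: if it
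vanishes beyond its first two entries, then $g$ is the characteristic function
of an ellipse.

The proof in \cite{GP-finite}, the only one known to us, starts by rewriting
the hypothesis as $T\xi=a\xi+bT^*\xi$, and then reconstructs the whole operator.
An induction shows that the Hessenberg matrix is tridiagonal. Next, following
Theorem~5.2 of \cite{GP}, an infinite system of quadratic equations for the
three diagonals is solved, which makes $T$ a Toeplitz operator. Finally one
invokes the known principal function of that operator, and the behavior of
principal functions under affine maps.

In this note we keep the opening reformulation and dispense with the three
later stages. Our observation is that the vectors $\xi,T\xi,T^*\xi$ have the
same Gram matrix as the functions $1,z,\ol z$ in $L^2(g\,dA/\pi)$, apart from
an explicit correction in two diagonal entries. A linear relation among the
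vectors therefore prescribes a moment of inertia of $g$. The prescribed value
is the least one compatible with the mass of $g$, and only an ellipse attains
it. From the theory of hyponormal operators we take only the two identities
which define $T$ and $\xi$, and which are needed to state the theorem.

The comparison of signs that ends the proof is old. It is the uniqueness
argument of Markov, Akhiezer and Krein for the $L$-problem of moments, see
\cite{KN} and Section~2 of \cite{P2}, and it is also known as the bathtub
principle \cite[Theorem~1.14]{LL}. The extremal role of ellipses for moments of
inertia is classical in convex geometry, see for instance \cite{LYZ}. A close
precedent is Putinar's theorem \cite{P1} that a linear dependence among
$\xi,T^*\xi,\dots,T^{*d}\xi$ characterizes quadrature domains, which are
extremal for the $L$-problem; the case $d=1$ gives the disk. None of these
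results is assumed below.

The proof consists of Lemma~\ref{gram} and the argument following the statement
of Theorem~\ref{ellipse}. The remainder of the note derives from the same lemma
the converse and a stability estimate.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

Throughout, a {\it shade function} is a measurable function $g:\C\to[0,1]$ of
compact support which is not zero almost everywhere. By an ellipse we mean the
open region bounded by the curve. With $dA$ denoting area measure, put
$$
a_{jk}=\frac1\pi\int_\C z^j\ol z^k g\,dA\quad (j,k\ge0),\qquad m=a_{00}>0.
$$

The {\it Hilbert space realization} of the exponential transform of $g$
consists of an irreducible bounded operator $T$ on a Hilbert space $H$ and a
vector $\xi\in H$ such that
\begin{equation}\label{comm}
T^*T-TT^*=\langle\,\cdot\,,\xi\rangle\,\xi
\end{equation}
and, for large $|z|$ and $|w|$,
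\begin{equation}\label{exp}
\exp\Big[-\frac1\pi\int_\C
\frac{g(\zeta)\,dA(\zeta)}{(\zeta-z)(\ol\zeta-\ol w)}\Big]
=1-\langle (T^*-\ol w)^{-1}\xi,(T^*-\ol z)^{-1}\xi\rangle .
\end{equation}
Inner products are linear in the first argument. Every shade function has such
a realization, see \cite{MP,GP}.

Let $H_k={\rm span}\{\xi,T^*\xi,\dots,T^{*k}\xi\}$, and let $H_{\rm pol}$ be the
closure of $\bigcup_k H_k$. When these spaces increase strictly, the
Gram--Schmidt process yields polynomials $P_k$ of degree $k$, with positive
leading coefficients, for which the vectors
$$
e_k=P_k(T)^*\xi,\qquad k\ge0,
$$
are orthonormal. They are the {\it exponential orthogonal polynomials} of $g$,
and they are called {\it complete} if $H_{\rm pol}=H$. The {\it Hessenberg
matrix} $(h_{jk})$ records the recurrence
$zP_k=\sum_{j\le k+1}h_{jk}P_j$. Thus $T^*e_k=\sum_j\ol{h_{jk}}\,e_j$, that is,
\begin{equation}\label{hess}
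h_{jk}=\langle Te_j,e_k\rangle .
\end{equation}
A {\it three term relation} means that $h_{jk}=0$ whenever $k\ge j+2$.

In \cite{GP-finite} the same vectors $e_k$ are written as $P_k(T^*)\xi$. That
convention conjugates the coefficients of the polynomials and the numbers
$h_{jk}$, so it affects neither completeness nor the vanishing of any $h_{jk}$.
Ours is chosen so that the integral formula (\ref{row}) below holds without
conjugations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Moments of inertia}

Set $F=\sum_{j,k\ge0}a_{jk}z^{-j-1}\ol w^{-k-1}$. Expanded at infinity,
identity (\ref{exp}) becomes
$$
\sum_{j,k\ge0}\frac{\langle T^{*k}\xi,T^{*j}\xi\rangle}{z^{j+1}\ol w^{k+1}}
=1-e^{-F}=F-\frac{F^2}{2}+\cdots .
$$
The series $F^n$ is divisible by $(z\ol w)^{-n}$. Hence the coefficients of
$z^{-j-1}\ol w^{-1}$ and of $z^{-2}\ol w^{-2}$ give
\begin{equation}\label{coef}
\langle T^j\xi,\xi\rangle=a_{j0}\quad(j\ge0),\qquad
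\|T^*\xi\|^2=a_{11}-\frac{m^2}{2}.
\end{equation}
In particular $\|\xi\|^2=m$, and we recover the formula of \cite{GP,GP-finite}
for the first row:
\begin{equation}\label{row}
\sqrt m\,h_{0k}=\langle T\xi,e_k\rangle=\langle P_k(T)T\xi,\xi\rangle
=\frac1\pi\int_\C zP_k(z)g(z)\,dA .
\end{equation}

To a real affine map $\ell$ of the plane we associate an operator $L$ and a
number $\kappa$, the negative of the Jacobian of $\ell$:
\begin{equation}\label{affine}
\ell(z)=\alpha z+\beta\ol z+\gamma,\qquad
L=\alpha T+\beta T^*+\gamma,\qquad
\kappa=|\beta|^2-|\alpha|^2 .
\end{equation}

\begin{lemma}\label{gram}
For every shade function $g$ and all $\alpha,\beta,\gamma\in\C$,
\begin{equation}\label{key}
\|L\xi\|^2=\frac1\pi\int_\C|\ell|^2g\,dA-\frac{\kappa m^2}{2}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{comm}), $\|T\xi\|^2=\|T^*\xi\|^2+m^2$. Also
$\langle T\xi,T^*\xi\rangle=\langle T^2\xi,\xi\rangle$. In view of
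(\ref{coef}), the Gram matrix of $\xi,T\xi,T^*\xi$ is therefore
\begin{equation}\label{matrix}
\begin{pmatrix}
a_{00}&a_{01}&a_{10}\\
a_{10}&a_{11}&a_{20}\\
a_{01}&a_{02}&a_{11}
\end{pmatrix}
+\frac{m^2}{2}
\begin{pmatrix}
0&0&0\\ 0&1&0\\ 0&0&-1
\end{pmatrix}.
\end{equation}
The first summand is the Gram matrix of $1,z,\ol z$ in $L^2(g\,dA/\pi)$.
Evaluating the Hermitian forms at $(\gamma,\alpha,\beta)$ gives (\ref{key}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Three term relation}

We can now prove Theorem~4.1 of \cite{GP-finite}.

\begin{theorem}[Gustafsson--Putinar]\label{ellipse}
Let $g$ be a shade function whose exponential orthogonal polynomials
$(P_k)_{k=0}^\infty$ are complete. Suppose that $h_{0k}=0$ for all $k\ge2$,
which by {\rm(\ref{row})} means that
$$
\int_\C zP_k(z)g(z)\,dA=0,\qquad k\ge2 .
$$
Then $g$ coincides almost everywhere with the characteristic function of an
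ellipse.
\end{theorem}

\begin{proof}
The vectors $e_k$ form an orthonormal basis of $H$, and $T\xi\perp e_k$ for
$k\ge2$. So $T\xi=a\xi+bT^*\xi$ for some $a,b\in\C$. Lemma~\ref{gram}, applied
with $\ell(z)=z-b\ol z-a$ and $\kappa=|b|^2-1$, gives the second of the
identities
\begin{equation}\label{gmom}
\frac1\pi\int_\C g\,dA=m,\qquad
\frac1\pi\int_\C|\ell|^2g\,dA=\frac{\kappa m^2}{2}.
\end{equation}
Since $\ell\ne0$ almost everywhere, it follows that $\kappa>0$. Thus $\ell$ is
an affine bijection which multiplies areas by $\kappa$, and
$$
\Omega=\{z\in\C:\ |\ell(z)|^2<\kappa m\}
$$
is an ellipse. The substitution $u=\ell(z)$, followed by $t=|u|^2$, yields
\begin{equation}\label{emom}
\frac1\pi\int_\Omega dA=\frac1\kappa\int_0^{\kappa m}dt=m,\qquad
\frac1\pi\int_\Omega|\ell|^2dA=\frac1\kappa\int_0^{\kappa m}t\,dt
=\frac{\kappa m^2}{2}.
\end{equation}
Comparing (\ref{gmom}) with (\ref{emom}) we find
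$$
\int_\C\big(|\ell|^2-\kappa m\big)\,(g-\chi_\Omega)\,dA=0 .
$$
Because $0\le g\le1$, both factors are $\le0$ in $\Omega$ and both are $\ge0$
outside $\Omega$. So their product vanishes almost everywhere. The first factor
vanishes only on $\partial\Omega$, whence $g=\chi_\Omega$ almost everywhere.
\end{proof}

Completeness cannot be omitted, as the rotationally invariant examples in
Section~7 of \cite{GP-finite} show. For instance, if $g=\frac12\chi_\D$, with
$\D$ the unit disk, then the whole first row vanishes by (\ref{row}).

The computation can be reversed. Combined with the induction used in
\cite{GP-finite}, it gives the known converse.

\begin{proposition}\label{converse}
Let $g=\chi_\Omega$, where $\Omega$ is an ellipse other than a disk. Then the
polynomials $P_k$ exist in all degrees, are complete, and satisfy a three term
relation.
\end{proposition}

\begin{proof}
Choose an orientation reversing affine map $\ell$, written as in
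(\ref{affine}), which takes $\Omega$ onto a disk centered at the origin. Then
$\kappa>0$, and comparing areas shows that $\Omega=\{|\ell|^2<\kappa m\}$. By
(\ref{emom}) and (\ref{key}), $L\xi=0$. As $\Omega$ is not a disk, $\alpha\ne0$,
and so $T\xi\in H_1$.

Since $H_{k+1}=\C\xi+T^*H_k$ and $TT^*v=T^*Tv-\langle v,\xi\rangle\xi$, induction
gives $TH_k\subset H_{k+1}$ for all $k$. Thus $H_{\rm pol}$ reduces the
irreducible operator $T$, so $H_{\rm pol}=H$. This space is infinite
dimensional, because the commutator (\ref{comm}) has trace $m\ne0$. Hence the
$H_k$ increase strictly. Finally $Te_j\in H_{j+1}$, so $h_{jk}=0$ for
$k\ge j+2$ by (\ref{hess}).
\end{proof}

For a disk the same argument gives $L\xi=0$ with $\alpha=0$. Then $H_1=H_0$,
and only $P_0$ is defined.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Stability}

We end with a quantitative form of Theorem~\ref{ellipse}. The last step of the
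proof, which passes from a moment to the $L^1$ norm, is an elementary instance
of the superresolution estimates of Lewis \cite{L} and Putinar \cite{P3}.

\begin{proposition}
Let $g$ be a shade function whose exponential orthogonal polynomials are
complete. There is an ellipse $\Omega$ (possibly a disk) of area $\|g\|_1$ such
that
$$
\|g-\chi_\Omega\|_1\le 2\pi\,h_{10}\Big(\sum_{k\ge2}|h_{0k}|^2\Big)^{1/2}.
$$
\end{proposition}

\begin{proof}
The covariance matrix of the measure $g\,dA$ is positive definite. So there is
an affine map $\ell$ with $\kappa=1$ which sends the center of mass to the
origin and makes the covariance matrix scalar. This means that
$\int\ell g\,dA=\int\ell^2g\,dA=0$. The operator associated to $\ol\ell$ is
$L^*$, and (\ref{matrix}) shows that $\xi,L\xi,L^*\xi$ are mutually orthogonal,
with $\|L^*\xi\|^2=\|L\xi\|^2+m^2\ge m^2$.

Put $\delta=(\sum_{k\ge2}|h_{0k}|^2)^{1/2}$. By (\ref{hess}) and completeness,
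$$
{\rm dist}(T^*\xi,H_0)=\sqrt m\,h_{10},\qquad
{\rm dist}(T\xi,H_1)=\sqrt m\,\delta .
$$
The triples $(\xi,L\xi,L^*\xi)$ and $(\xi,T^*\xi,T\xi)$ are related by a matrix
of determinant $\kappa=1$, so their Gram determinants agree:
$$
m\,\|L\xi\|^2\,\|L^*\xi\|^2=m^3h_{10}^2\,\delta^2 .
$$
Consequently $\|L\xi\|\le h_{10}\delta$.

Let $\Omega=\{|\ell|^2<m\}$, and write $q=\big||\ell|^2-m\big|$,
$f=|g-\chi_\Omega|$, $\varepsilon=\|f\|_1/\pi$. From (\ref{key}), (\ref{emom})
and the comparison of signs made above,
$$
\|L\xi\|^2=\frac1\pi\int_\C(|\ell|^2-m)(g-\chi_\Omega)\,dA
=\frac1\pi\int_\C qf\,dA .
$$
The set $\{q\le s\}$ has area at most $2\pi s$, and $f\le1$. Therefore
$$
\|L\xi\|^2=\int_0^\infty\Big(\frac1\pi\int_{\{q>s\}}f\,dA\Big)ds
\ge\int_0^{\varepsilon/2}(\varepsilon-2s)\,ds=\frac{\varepsilon^2}{4}.
$$
Thus $\varepsilon\le2h_{10}\delta$, as claimed.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

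\end{document}
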